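# Quantum affine vertex algebras have the same modules as classical ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kožić proved that modules over the rational quantum affine vertex algebra of $\mathfrak{gl}_N$ are the same as restricted modules over a quantum current algebra. We show that this category is undeformed. At every level, including the critical one, it is isomorphic to the category of restricted modules over the classical affine Lie algebra, with scalars $\mathbb C[[h]]$ and the same level. This also holds for the rational, trigonometric and elliptic Etingof–Kazhdan algebras of $\mathfrak{sl}_N$, and for the rational algebras of types $B,C,D$. For $\mathfrak{gl}_N$ we further identify the category with restricted modules over the double Yangian, and show that the completed double Yangian is a trivial deformation as an algebra.

## 1. Setting and results

Put $K=\mathbb C[[h]]$. Tensor products, polynomial rings and induced modules over $K$ are $h$-adically completed. For a topologically free $K$-module $W$, we write $W((u))$ for the series having finitely many negative powers of $u$ modulo each $h^j$. A negative power of a sum is expanded in nonnegative powers of all summands but the first.

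### 1.1. The algebras

We consider three families. Each has a Lie algebra $\mathfrak g\subset\operatorname{End}\mathbb C^N$ with an invariant form, a number $c^\vee$, and a normalized $R$-matrix $R(u)\in(\operatorname{End}\mathbb C^N)^{\otimes2}((u))[[h]]$.

Let $H$ be the universal topologically free $K$-algebra generated by the coefficients of an $N\times N$ matrix power series $a(u)$, such that $T^+(u)=1+h\,a(u)$ satisfies
$$R(u-v)T_1^+(u)T_2^+(v)=T_2^+(v)T_1^+(u)R(u-v)\tag{1}$$
and the extra relation listed below.

* **(A)** $\mathfrak g=\mathfrak{gl}_N$, $(x,y)=\operatorname{tr}xy-\frac1N\operatorname{tr}x\operatorname{tr}y$, and $c^\vee=N$. Here $R$ is the normalized Yang matrix, and there is no extra relation [JKMY, Ko1].
* **(B)** $\mathfrak g=\mathfrak{sl}_N$, $(x,y)=\operatorname{tr}xy$, and $c^\vee=N$. Here $R$ is the normalized rational (Yang), trigonometric or elliptic matrix of [EK4, §1.4]. The extra relation is $\operatorname{qdet}T^+(u)=1$ [EK5, §2.1].
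* **(C)** $\mathfrak g=\mathfrak o_N$ ($N\ge3$, $N\ne4$) or $\mathfrak{sp}_N$, $(x,y)=\frac12\operatorname{tr}xy$, and $c^\vee=N-2$ or $N+2$ respectively. Here $R$ is the normalized rational matrix of [BJK]. The extra relation is $T^+(u)T^+(u+hc^\vee/2)'=1$, where the prime is the transposition defining $\mathfrak g$.

Fix $c\in\mathbb C$. The *quantum affine vertex algebra* $V$ is the $K$-module $H$ with vacuum $\mathbf 1=1$. The series $T^+(u)$ acts by left multiplication. There is a unique matrix $L(u)$ of operators with $L(u)\mathbf 1=\mathbf 1$ and
$$L_1(u)R(u-v+hc)^{-1}T_2^+(v)=T_2^+(v)R(u-v)^{-1}L_1(u).\tag{2}$$
Put $T^+_{[n]}(u)=T_1^+(u_1)\cdots T_n^+(u_n)$ and $L_{[n]}(u)=L_n(u_n)\cdots L_1(u_1)$. The vertex operators are
$$Y\big(T^+_{[n]}(u)\mathbf 1,z\big)=T^+_{[n]}(z+u)\,L_{[n]}(z+u).\tag{3}$$
In the references, $L(u)$ is written $T(u+hc/2)^{-1}$. For $\mathfrak{sp}_N$, our $c$ is twice the level of [BJK].

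A *$V$-module* is a topologically free $W$ with a map $Y_W\colon V\otimes W\to W((z))$ satisfying $Y_W(\mathbf 1,z)=1$ and weak associativity: for all $v,v',w,j$ there is $k$ with
$$(z_0+z_2)^k\big(Y_W(v,z_0+z_2)Y_W(v',z_2)-Y_W(Y(v,z_0)v',z_2)\big)w\equiv0\pmod{h^j}.$$
This is equivalent to the definition by the $\mathcal S$-Jacobi identity; see [Li] and [Ko1, Lemma 1.3].

Let $\hat{\mathfrak g}=\mathfrak g((t))\oplus\mathbb C\mathbf c$, with cocycle $\operatorname{Res}(dx/dt,y)$, and write $x[n]=xt^n$. For $\ell\in K$, let $\mathcal O_\ell$ be the category of *restricted* $\hat{\mathfrak g}$-modules of level $\ell$. Its objects are topologically free $K$-modules $W$ with a $K$-linear action such that $\mathbf c=\ell$ and, for all $w$ and $j$, we have $t^n\mathfrak g[[t]]w\subset h^jW$ for large $n$.

Let $x_\alpha$ be a basis of $\mathfrak g$ that is orthonormal for $\operatorname{tr}xy$ in (A) and (B), and for $\frac12\operatorname{tr}xy$ in (C). Fix a linear projection $\operatorname{End}\mathbb C^N\to\mathfrak g$. Write the projection of $a(0)\mathbf 1$ as $\sum x_\alpha\otimes J_\alpha$, with $J_\alpha\in V$.

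In case (A) there are two more categories of topologically free modules.

* A *restricted module of level $c$ over the quantum current algebra* $\mathrm A(R)$ carries a matrix $\mathcal T(u)\equiv1\pmod h$ of maps $W\to W((u))$ with
$$\mathcal T_1(u)R(u-v+hc)^{-1}\mathcal T_2(v)R(u-v)=R(-v+u)^{-1}\mathcal T_2(v)R(-v+u-hc)\mathcal T_1(u).\tag{4}$$
* The *double Yangian* $\mathrm{DY}_c$ is generated by the coefficients of $a(u)$ and the entries of the matrices $t^{(r)}$ in $T(u)=1+h\sum_{r\ge1}t^{(r)}u^{-r}$. Its relations, each divided by $h^2$, are (1), the same relation for $T$, and
$$R(u-v+hc/2)T_1(u)T_2^+(v)=T_2^+(v)T_1(u)R(u-v-hc/2).$$
A module is *restricted* if $t^{(r)}w\to0$ for every $w$.

### 1.2. Previous results

Kožić [Ko1, Theorem 3.9] proved in case (A) that $\mathcal T(z)=Y_W(T^+(0)\mathbf 1,z)$ identifies $V$-modules with restricted $\mathrm A(R)$-modules of level $c$. Restricted $\mathrm{DY}_c$-modules give such modules, and [Ko1, Remark 2.7] raises the question of a closer connection. Bagnoli and Kožić [BK] establish a partial connection of this kind for $\mathfrak{gl}_{M|N}$.

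Kong and Li [KL] identify restricted modules over double Yangians in a Drinfeld-type presentation with modules over a weak quantum vertex algebra built from that presentation. For trigonometric and elliptic $R$, the results of [Ko2, BaJK] concern (deformed) $\phi$-coordinated modules, which are a different notion.

All of these compare one quantum object with another. The model for a comparison with the classical theory is [EK6, Theorem 4.2], which treats category $\mathcal O$ for Drinfeld–Jimbo algebras.

### 1.3. New results

**Theorem 1.** *In cases (A), (B), (C), and for every $c\in\mathbb C$, there is an isomorphism of categories*
$$\Psi\colon\mathcal O_c\longrightarrow V\text{-mod}$$
*which is the identity on underlying $K$-modules and maps. It satisfies*
$$Y_{\Psi W}(J_\alpha,z)\equiv\sum_n x_\alpha[n]z^{-n-1}\pmod h.$$
*It takes the vacuum module $V^c(\mathfrak g)[[h]]$ to a module isomorphic to $V$.*

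Let $U_c=U(\hat{\mathfrak g})/(\mathbf c-c)$ and $\widetilde U_c=\varprojlim_n U_c/U_c\,t^n\mathfrak g[[t]]$. Let $I_p\subset\mathrm{DY}_c$ be the left ideal generated by the entries of $t^{(r)}$ for $r\ge p$.

**Theorem 2.** *In case (A), the following categories are isomorphic, by functors that preserve underlying $K$-modules:*

1. *$\mathcal O_c$;*
2. *restricted $\mathrm{DY}_c$-modules;*
3. *restricted $\mathrm A(R)$-modules of level $c$;*
4. *$V$-modules.*

*Every restricted solution of (4) has the form $T^+(u)T(u+hc/2)^{-1}$ for a unique restricted $\mathrm{DY}_c$-action. Moreover, as topological algebras,*
$$\varprojlim_{p,j}\ \mathrm{DY}_c/(I_p+h^j\mathrm{DY}_c)\ \cong\ \widetilde U_c[[h]].$$

Kožić's theorem is the isomorphism between categories 3 and 4. To my knowledge, Theorem 1 and the remaining isomorphisms of Theorem 2 are new.

**Corollary 3.**

1. *Every smooth complex $\hat{\mathfrak g}$-module $M$ of level $c$ deforms functorially to a $V$-module $M[[h]]$, and $\operatorname{Hom}_V(M[[h]],M'[[h]])=\operatorname{Hom}_{\hat{\mathfrak g}}(M,M')[[h]]$.*
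2. *The rational, trigonometric and elliptic algebras in (B) have isomorphic module categories.*
3. *$V$ has no nonzero proper submodule with topologically free quotient if and only if the $\hat{\mathfrak g}$-module $V^c(\mathfrak g)$ is irreducible.*

The functor $\Psi$ depends on choices, including a Drinfeld associator. We do not claim that $V$ and $V^c(\mathfrak g)[[h]]$ are isomorphic as nonlocal vertex algebras.

The main outside input is Etingof–Kazhdan quantization and dequantization, stated in §5. Section 2 shows that any functor with the right reduction modulo $h$ is an isomorphism. Sections 3–5 construct such a functor.

## 2. A lifting lemma

Inverting a quantization functor by a Hensel-type argument is an idea from [EE, ATL]. We need a topological version.

Fix $\ell\in K$. Let $E$ be the algebra of natural endomorphisms of the forgetful functor on $\mathcal O_\ell$, with the topology of pointwise $h$-adic convergence. Its multiplication is separately continuous. For $n\ge0$, let $P_n\in\mathcal O_\ell$ be induced from the trivial rank-one module over $t^n\mathfrak g[[t]]$, with generator $1_n$. Thus $P_0$ is the vacuum module.

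**Lemma 4.** *The map $e\mapsto(e1_n)_n$ is an isomorphism $E\to\varprojlim P_n$. The sets $E_{n,j}=\{e: e1_n\in h^jP_n\}$ form a basis of neighbourhoods of $0$. In particular, $E=\widetilde U_c[[h]]$ when $\ell=c$.*

*Proof.* Take $w\in W\in\mathcal O_\ell$ and $j\ge1$. For large $n$ there is a module map $f\colon P_n\to W/h^jW$ with $f(1_n)=w$. The fibre product $\{(x,y)\in P_n\oplus W: f(x)\equiv y\}$ contains $h^j(P_n\oplus W)$, so it belongs to $\mathcal O_\ell$. Naturality for its two projections gives $ew\equiv f(e1_n)\pmod{h^j}$. Conversely, this formula defines a natural endomorphism from any element of $\varprojlim P_n$. The assertions follow. ∎

Order the pairs $(\alpha,n)$ first by the *mode* $n$ and then by $\alpha$. In an *ordered monomial* the pairs weakly increase from left to right. Let $\mathcal P$ consist of the formal sums $\sum\lambda_MM$ of ordered monomials, with $\lambda_M\in K$, that satisfy the following condition: for all $n,j$, only finitely many $M$ with all modes $<n$ have $\lambda_M\notin h^jK$. Topologize $\mathcal P$ by the submodules $\mathcal P_{n,j}$ of sums for which there is no such $M$.

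Suppose operators $X_{\alpha,n}$ on $W$ satisfy $X_{\alpha,n}w\to0$ as $n\to+\infty$, for every $w$. Then substitution defines a continuous linear map $\operatorname{ev}_X\colon\mathcal P\to\operatorname{End}W$.

Call a family $X_{\alpha,n}\in E$ a *system of currents* if $X_{\alpha,n}\equiv x_\alpha[n]\pmod h$ and $X_{\alpha,n}\to0$ as $n\to+\infty$.

**Lemma 5.** *For a system of currents, $\operatorname{ev}_X\colon\mathcal P\to E$ is a linear homeomorphism. In particular, the $X_{\alpha,n}$ generate a dense subalgebra of $E$.*

*Proof.* For the system $x=(x_\alpha[n])$, this follows from Lemma 4 and the PBW theorem. In general $\operatorname{ev}_x^{-1}\operatorname{ev}_X=1+hB$ with $B$ continuous and $K$-linear. The geometric series gives a continuous inverse. ∎

**Lemma 6.** *Let $\ell=c$. Let $F$ be a $K$-algebra with elements $\xi_{\alpha,n}$. Let $\varphi\colon F\to E$ be a homomorphism such that $X_{\alpha,n}=\varphi(\xi_{\alpha,n})$ is a system of currents. Let $\mathcal C$ be a full subcategory of topologically free $F$-modules, closed under finite direct sums, such that:*

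1. *$\varphi^*W\in\mathcal C$ for all $W\in\mathcal O_c$;*
2. *$\xi_{\alpha,n}w\to0$ as $n\to+\infty$, for all $w\in W\in\mathcal C$;*
3. *if $W\in\mathcal C$, $w\in W/h^jW$ and $M=Fw$, then the $\xi_{\alpha,n}$ make $M/hM$ a level-$c$ $\hat{\mathfrak g}$-module generated by $w$.*

*Then $\varphi^*\colon\mathcal O_c\to\mathcal C$ is an isomorphism of categories.*

*Proof.* By condition 3, the PBW theorem and the nilpotence of $h$ on $M$, the ordered monomials in $\xi$ applied to $w$ span $M$.

For $W\in\mathcal C$, put $\theta=\operatorname{ev}_\xi\circ\operatorname{ev}_X^{-1}\colon E\to\operatorname{End}W$. We claim that $\theta(\varphi(y))$ is the action of $y$, for every $y\in F$.

Fix $w$ and $j$. By continuity and $K$-linearity, there is $q$ with $\theta(E_{q,j})w\subset h^jW$. Apply the spanning statement to the vector $(w,1_q)$ in $(W\oplus\varphi^*P_q)/h^j$. It gives a finite sum $m\in\mathcal P$ with
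$$yw\equiv\operatorname{ev}_\xi(m)w,\qquad\varphi(y)1_q\equiv\operatorname{ev}_X(m)1_q\pmod{h^j}.$$
The second congruence says that $\varphi(y)-\operatorname{ev}_X(m)\in E_{q,j}$. Hence $\theta(\varphi(y))w\equiv\operatorname{ev}_\xi(m)w\equiv yw$, which proves the claim.

Thus $\theta$ is multiplicative on the dense subalgebra $\varphi(F)$. By separate continuity it is multiplicative on $E$. Its restriction to $\hat{\mathfrak g}$ makes $W$ an object of $\mathcal O_c$. On this object $E$ acts by $\theta$, again by density, so its image under $\varphi^*$ is the given $F$-module.

Finally, a $K$-linear map between objects of $\mathcal O_c$ that commutes with $\varphi(F)$ commutes with $E$. So $\varphi^*$ is fully faithful and injective on objects. ∎

## 3. Rigidity of the affine Lie algebra

In §§3–5 we are in case (B) or (C), so $\mathfrak g$ is simple. Rigidity of current algebras is a known phenomenon [LR]. We prove the continuous, relative version that we need. Continuity refers to the $t$-adic topology.

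**Lemma 7.** *Let $\sum h^j\mu_j$ be a $K$-linear Lie bracket on $\hat{\mathfrak g}[[h]]$, where $\mu_0$ is the standard bracket and each $\mu_j$ is separately continuous. Suppose that $\mathbf c$ is central and that $\mathfrak g[[t]][[h]]$ is a subalgebra. Then there is $\psi=1+\sum_{j\ge1}h^j\psi_j$, with each $\psi_j$ continuous, that carries this bracket to $\mu_0$ and preserves $\mathfrak g[[t]][[h]]$ and $K\mathbf c$.*

*Proof.* Let $(M,M_+)$ be $(\mathfrak g((t)),\mathfrak g[[t]])$ or $(\mathbb C,0)$. Consider the complex of separately continuous $M$-valued Lie cochains on $\mathfrak g((t))$ that send tuples from $\mathfrak g[[t]]$ into $M_+$. It is a semisimple $\mathfrak g$-module, and $\mathfrak g$ acts trivially on its cohomology by Cartan's formula. So every class has a $\mathfrak g$-invariant representative.

*Adjoint coefficients.* We show that $H^2=0$. The space $\operatorname{Hom}_{\mathfrak g}(\mathfrak g\otimes\mathfrak g,\mathfrak g)$ is spanned by the bracket and, when $\mathfrak g\cong\mathfrak{sl}_m$ with $m\ge3$, by $x*y=xy+yx-\frac2m\operatorname{tr}xy$. An invariant cocycle therefore has the form
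$$\mu(xf,yg)=[x,y]\,\phi(f,g)+(x*y)\,\chi(f,g),\qquad f,g\in\mathbb C((t)),$$
with $\phi$ symmetric and $\chi$ antisymmetric.

When $*$ is present, take $x=\operatorname{diag}(1,1,-2,0,\dots)$, $y=\operatorname{diag}(1,-1,0,\dots)$ and $z=e_{12}$. The cocycle identity on $xf,yg,zk$ reads
$$\chi(f,gk)=\chi(f,g)k+\chi(f,k)g.$$
So $\chi$ is a separately continuous biderivation with $\chi(t,t)=0$. Hence $\chi=0$.

Now take $x=y$ in a Cartan subalgebra and a root vector $z$ with $[x,z]=z$. The cocycle identity gives
$$\phi(gk,f)+\phi(g,k)f=\phi(kf,g)+\phi(k,f)g.\tag{5}$$
Define $D(t)=0$ and $D(t^{n+1})=tD(t^n)-\phi(t,t^n)$ for all $n\in\mathbb Z$. Then $D(1)=t^{-1}\phi(t,1)=\phi(1,1)$ by (5), and
$$D(t^n)=-\sum_{i=1}^{n-1}t^{n-1-i}\phi(t,t^i)\qquad(n\ge1).$$
The elements $\phi(t,t^i)$ lie in $\mathbb C[[t]]$ and tend to $0$. So $D$ extends to a continuous operator on $\mathbb C((t))$ preserving $\mathbb C[[t]]$.

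Subtracting the coboundary of $1\otimes D$ replaces $\phi(f,g)$ by $\phi(f,g)-fD(g)-D(f)g+D(fg)$. We may thus assume $\phi(t,\cdot)=0$. Then (5) with $g=t$ gives $\phi(tk,f)=t\phi(k,f)$, so $\phi=0$.

*Trivial coefficients.* An invariant cocycle has the form $(x,y)\,\omega(f,g)$, where $\omega$ is antisymmetric and
$$\omega(fg,k)+\omega(gk,f)+\omega(kf,g)=0.$$
This gives $\omega(t^m,t^{s-m})=m\,\omega(t,t^{s-1})$. Antisymmetry then gives $s\,\omega(t,t^{s-1})=0$. So $H^2$ is spanned by the standard cocycle.

The first computation lets us trivialize the bracket modulo $K\mathbf c$, order by order in $h$. By the second, the remaining central cocycle is, up to a coboundary, the standard one times an element of $1+hK$. Remove the coboundary and rescale $\mathbf c$. ∎

## 4. Twisted dimodules give vertex algebra modules

We use the following standard facts. For (B), see [EK4, §§1.1–1.5] and [EK5, §2.1]. For (C), they follow directly from the identities in [BJK, §§1.2–1.3].

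* We have $R(u)=1-hr(u)+O(h^2)$, where $r(u)=\Omega/u+r^0(u)$, $\Omega=\sum x_\alpha\otimes x_\alpha$ and $r^0\in(\mathfrak g\otimes\mathfrak g)[[u]]$. The Casimir element acts on $\mathfrak g$ by $2c^\vee$.
* $R$ satisfies the Yang–Baxter equation, unitarity $R_{12}(u)R_{21}(-u)=1$, and crossing symmetry
$$(R(u)^{-1})^{t_2}R(u+hc^\vee)^{t_2}=1.\tag{6}$$
* $H$ is a Hopf algebra with $\Delta T^+_{ij}(u)=\sum_kT^+_{ik}(u)\otimes T^+_{kj}(u)$. The rule $\partial T^+(u)=\frac d{du}T^+(u)$ defines a derivation and coderivation of $H$. Modulo $h$, the extra relation says that $a(u)$ is $\mathfrak g$-valued.
* There is a homomorphism $\pi_t\colon H\to\operatorname{End}\mathbb C^N((t))[[h]]$ with $\pi_t(T_1^+(u))=R_{01}(t-u)^{-1}$. The index $0$ labels the target.

### 4.1. The classical limit

Write $r(t-u)=\sum_{\alpha,\,n\ge0}a_{\alpha,n}(t)\otimes x_\alpha u^n$. Then $a_{\alpha,n}\in x_\alpha t^{-n-1}+\mathfrak g[[t]]$. So the span $\mathfrak a_0$ of these elements is a complement to $\mathfrak g[[t]]$ in $\mathfrak g((t))$.

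Let $\partial$ act on $\hat{\mathfrak g}$ as $-d/dt$. Give $\hat{\mathfrak g}\rtimes\mathbb C\partial$ the invariant form that extends $\operatorname{Res}(x,y)$ by $\langle\partial,\mathbf c\rangle=-1$, all other new pairings being zero.

**Lemma 8.** *The Hopf algebra $\tilde H=H\rtimes K[\partial]$, with $\partial$ primitive, quantizes the Lie bialgebra $\mathfrak b_0=\mathfrak a_0\rtimes\mathbb C\partial$ of the Manin triple*
$$\big(\hat{\mathfrak g}\rtimes\mathbb C\partial,\ \ \mathfrak b_0,\ \ \mathfrak g[[t]]\oplus\mathbb C\mathbf c\big).$$
*Its Hopf subalgebra $H$ quantizes $\mathfrak a_0$.*

*Proof.* Modulo $h$, the coefficients of $a(u)$ are primitive. By (1) they span a Lie algebra, and $\pi_t$ maps it isomorphically onto $\mathfrak a_0$. The resulting surjection $U(\mathfrak a_0)\to H/hH$ of Hopf algebras is injective on primitive elements, hence injective.

The residue pairing of $r_{01}(t-u)$ with $r_{02}(t-v)$ is $r^0_{12}(u-v)+r^0_{21}(v-u)$, which vanishes by unitarity. So $\mathfrak a_0$ is isotropic. It is stable under $d/dt$, so the affine cocycle vanishes on it. We therefore have a Manin triple.

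It remains to compare cobrackets. We have $\langle a(u),f\rangle=f(u)$ for $f\in\mathfrak g[[t]]$. The cobracket $\delta=h^{-1}(\Delta-\Delta^{op})\bmod h$ therefore satisfies $\langle\delta a(u),f\otimes g\rangle=[f(u),g(u)]$. Also $\delta(\partial)=0$. So $\delta$ is dual to the bracket of $\mathfrak g[[t]]\oplus\mathbb C\mathbf c$. ∎

Adjoining $\partial$ to produce the central extension is a device from [RS, Kh].

### 4.2. Twisted dimodules

Given a right coaction $\rho\colon W\to W\otimes B$ of a Hopf algebra $B$, define an operator on $W\otimes B$ by $\mathcal R(w\otimes y)=\rho(w)(1\otimes y)$.

A *twisted dimodule of level $c$* is a topologically free $H$-module $W$ with a coaction $\rho\colon W\to W\otimes H$ such that $\rho(w)\equiv w\otimes1\pmod h$ and
$$\mathcal R\circ\big((1\otimes e^{-hc\partial})\Delta^{op}(y)\big)=\Delta(y)\circ\mathcal R\qquad(y\in H).\tag{7}$$
On such a module put $L(u)=(1\otimes\pi_u)\rho$. It is congruent to $1$ modulo $h$, and its entries map $W$ to $W\otimes\mathbb C((u))[[h]]$.

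Applying $\pi_u$ to (7) with $y=T^+(v)$ gives (2). Next,
$$(\pi_u\otimes\pi_v)(\Delta y)\,R(u-v)=R(u-v)\,(\pi_u\otimes\pi_v)(\Delta^{op}y).$$
Indeed, for $y=T^+$ this is the Yang–Baxter equation, and it is multiplicative in $y$. Coassociativity now gives
$$L_1(u)L_2(v)R(u-v)=R(u-v)L_2(v)L_1(u).\tag{8}$$

Put
$$\mathbf R(z)=\prod_{i=1,\dots,n}^{\longrightarrow}\ \prod_{j=1,\dots,m}^{\longleftarrow}R_{i,n+j}(z+u_i-v_j).$$
Let the subscripts $[n]$ and $[m]$ refer to the first $n$ and last $m$ matrix factors. Iterating (2) and (8) gives
$$L_{[n]}(z+u)\mathbf R(z+hc)^{-1}T^+_{[m]}(v)=T^+_{[m]}(v)\mathbf R(z)^{-1}L_{[n]}(z+u),\tag{9}$$
$$L_{[n]}(z_1+u)L_{[m]}(z_2+v)\mathbf R(z_1-z_2)=\mathbf R(z_1-z_2)L_{[m]}(z_2+v)L_{[n]}(z_1+u).\tag{10}$$
If $L(z)w=w$, then (9) with $n=1$ and $u=0$ gives
$$L(z)^{-1}T^+_{[m]}(v)w=\mathbf R(z+hc)^{-1}T^+_{[m]}(v)\mathbf R(z)w.\tag{11}$$

Every polynomial in the generators of $H$, multiplied by a suitable power of $h$, is a combination of coefficients of the $T^+_{[m]}$. The same holds for products of the matrices $(T^+)^{-1}$. So it suffices to check a $K$-linear identity on either family of coefficients. In particular, (11) gives:

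$(*)$ *If $L(z)w=w$, then the map $V\to W$, $y\mapsto yw$, commutes with $T^+$ and $L$.*

**Lemma 9.** *Formula (3) makes every twisted dimodule $W$ of level $c$ a $V$-module.*

*Proof.* *The formula is well defined.* We need an antihomomorphism $\lambda_z$ from $H$ to the $\mathbb C((z))[[h]]$-linear operators on $W\otimes\mathbb C((z))[[h]]$, with $\lambda_z(T^+(u))=L(z+u)$.

By coassociativity, $L_{[n]}(z+u)=(1\otimes\beta_n)\rho$, where $\beta_n$ is the homomorphism
$$\beta_n(y)=\sum\pi_{z+u_n}(y_{(1)})_n\cdots\pi_{z+u_1}(y_{(n)})_1.$$
By unitarity,
$$\beta_n\big(T_0^+(v)^{-1}\big)=R_{10}(z+u_1-v)\cdots R_{n0}(z+u_n-v)=\pi_{-z+v}\big(T^+_{[n]}(u)\big).$$
Likewise, $\beta_n$ sends a product of $m$ matrices $T^+(v_i)^{-1}$, placed in distinct factors, to the image of $T^+_{[n]}(u)$ in the representation $\pi_{-z+v_1}\otimes\dots\otimes\pi_{-z+v_m}$.

Consequently, every convergent linear relation in $H$ among coefficients of the $T^+_{[n]}(u)$, with $n$ bounded, holds among the corresponding coefficients of the maps $\beta_n$. It therefore holds among those of the $L_{[n]}(z+u)$. The defining relations of $H$ are of this kind, so $\lambda_z$ exists. Now
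$$Y_W(y,z)=\sum(e^{z\partial}y_{(1)})\,\lambda_z(y_{(2)})$$
maps $W$ to $W((z))$ and satisfies (3).

*Weak associativity.* This follows the computation of [JKMY, Ko1]. Consider
$$A=T^+_{[n]}(u)\,\mathbf R(z_0+hc)^{-1}\,T^+_{[m]}(v)\,\mathbf R(z_0)\,(\mathbf 1\otimes\mathbf 1),$$
where $T^+_{[n]}$ acts on the first copy of $V$ and $T^+_{[m]}$ on the second. For $w\in W$, put
$$G(z_1,z_2)=T^+_{[n]}(z_1+u)T^+_{[m]}(z_2+v)L_{[m]}(z_2+v)L_{[n]}(z_1+u)w.$$
Modulo $h^j$, each coefficient of $G$ in $u,v$ lies in $W[[z_1,z_2]][z_1^{-1},z_2^{-1}]$.

Relations (9) and (10) on $W$ give
$$Y_W(z_0+z_2)(1\otimes Y_W(z_2))(A\otimes w)=G(z_0+z_2,z_2).$$
Relation (9) on $V$ gives $Y(z_0)A=T^+_{[n]}(z_0+u)T^+_{[m]}(v)\mathbf 1$, so
$$Y_W(z_2)(Y(z_0)\otimes1)(A\otimes w)=G(z_2+z_0,z_2).$$
For each coefficient in $u,v$, the two right sides agree modulo $h^j$ after multiplication by a power of $z_0+z_2$.

Finally, $A$ is obtained from $T^+_{[n]}(u)\mathbf 1\otimes T^+_{[m]}(v)\mathbf 1$ by a linear operator on matrix entries. This operator has coefficients in $\mathbb C((z_0))[[u,v,h]]$ and is congruent to $1$ modulo $h$. Inverting it gives weak associativity for the coefficients of $T^+_{[n]}(u)\mathbf 1$ and $T^+_{[m]}(v)\mathbf 1$. Since $j$ is arbitrary, weak associativity follows for all of $V$. ∎

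## 5. From affine modules to twisted dimodules

### 5.1. The Etingof–Kazhdan theorems

Let $\mathfrak b$ be a topologically free Lie bialgebra over $K$. A *Drinfeld–Yetter module* is a topologically free module $W$ over the double $\mathfrak b\oplus\mathfrak b^*$ on which $\mathfrak b^*$ acts through a map $\varrho\colon W\to W\otimes\mathfrak b$. Fix an associator. These modules then form a braided tensor category, with the usual tensor product of modules. The square of the braiding is $e^{h\Omega_{\mathfrak b}}$, where $\Omega_{\mathfrak b}=\sum(b_i\otimes b^i+b^i\otimes b_i)$ for dual bases.

A *dimodule* over a Hopf algebra $B$ is a left module and right comodule with $\mathcal R\Delta^{op}(y)=\Delta(y)\mathcal R$. Write $\rho(w)=w_0\otimes w_1$. Dimodules form a braided tensor category. The coaction on a tensor product is $w\otimes w'\mapsto w_0\otimes w_0'\otimes w_1'w_1$, and the braiding is $w\otimes w'\mapsto w_0'\otimes w_1'w$.

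We use the following results.

* **(EK1)** Quantization $\mathfrak b\mapsto Q(\mathfrak b)$ is an equivalence from topologically free Lie bialgebras over $K$ to quantized enveloping algebras. The quasiclassical limit of $Q(\mathfrak b)$ is $\mathfrak b/h\mathfrak b$ [EK2, Theorems 1.2 and 2.1].
* **(EK2)** There is a braided tensor functor $\Phi$ from Drinfeld–Yetter $\mathfrak b$-modules to $Q(\mathfrak b)$-dimodules, which is the identity on underlying modules and maps [EK6, Theorem 4.1; ATL, §2]. Modulo $h$, its tensor structure is $1$ and the action is the classical one. The coaction is $w\mapsto w\otimes1+h\varrho(w)$ modulo $h^2$.
* **(EK3)** These constructions are given by universal acyclic formulas in the bracket, cobracket, action and coaction; that is, they are defined at the level of PROPs [EK2, §1.4; ATL, §6].

By (EK3), statement (EK2), which [EK6] formulates for Lie bialgebras over a field, applies over $K$. Also by (EK3), $\Phi$ is natural in the pair $(\mathfrak b,W)$. This means that a map of modules intertwining action and coaction along a morphism $f\colon\mathfrak b\to\mathfrak b'$ intertwines the quantum action and coaction along $Q(f)$. We do not need the fact that $\Phi$ is an equivalence onto admissible dimodules.

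### 5.2. The construction

**Proposition 10.** *Every $W\in\mathcal O_c$ carries a structure of twisted dimodule of level $c$, natural in $W$, with the following properties.*

1. *Modulo $h$, the algebra $H$ acts through $\mathfrak a_0\subset\hat{\mathfrak g}$.*
2. *$L(u)\equiv1+h\sum_{\alpha,\,n\ge0}a_{\alpha,n}(u)\otimes x_\alpha[n]\pmod{h^2}$.*
3. *The module $P_0$ contains a vector $v_0\equiv1_0\pmod h$ with $L(u)v_0=v_0$.*

Since $r_{01}(t-u)+r_{10}(u-t)=\Omega\sum_{n\in\mathbb Z}t^nu^{-n-1}$, properties 1 and 2 imply
$$T^+(u)L(u)\equiv1+h\sum_{\alpha,\,n\in\mathbb Z}x_\alpha\otimes x_\alpha[n]\,u^{-n-1}\pmod{h^2}.\tag{12}$$

*Proof.* Steps 1–4 prove the proposition with $\mathcal O_{\nu c}$ in place of $\mathcal O_c$, for some $\nu\in1+hK$ independent of $c$. Step 5 shows that $\nu=1$.

**Step 1: the double.** Let $\operatorname{pr}\colon\tilde H\to K[\partial]$ be the Hopf projection given by the counit on $H$. By (EK1), the diagram $H\to\tilde H\rightleftarrows K[\partial]$ is the quantization of a diagram $\mathfrak a\to\mathfrak b\rightleftarrows Kd$ of Lie bialgebras, with $d\equiv\partial\pmod h$. Reduction modulo $h$ shows that $\mathfrak b=\mathfrak a\oplus Kd$. The sub-bialgebra $\mathfrak a$ is the kernel of the projection to $Kd$. Hence
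$$[\mathfrak b,\mathfrak b]\subset\mathfrak a,\qquad\delta(\mathfrak a)\subset\mathfrak a\otimes\mathfrak a,\qquad\delta(d)=0.$$

Write $\mathfrak b^*=\mathfrak a^*\oplus Kd^*$ accordingly. In the double $\mathfrak d=\mathfrak b\oplus\mathfrak b^*$, the element $d^*$ is central, and $\mathfrak a^*$ is a subalgebra normalized by $d$. Moreover,
$$\mathfrak d=\mathfrak L\rtimes Kd,\qquad\mathfrak L=\mathfrak a\oplus\mathfrak a^*\oplus Kd^*.$$

Choose a $K$-linear identification $\mathfrak a=\mathfrak a_0[[h]]$. By Lemma 8, $\mathfrak L$ becomes a deformation of $\hat{\mathfrak g}$, with $\mathfrak a^*=\mathfrak g[[t]][[h]]$ and $d^*=-\mathbf c$. The brackets in $\mathfrak d$ involving $f,g\in\mathfrak b^*$ are
$$[f,g]=(f\otimes g)\circ\delta,\qquad[x,f]=f\circ[\,\cdot\,,x]+(f\otimes1)\delta(x)\quad(x\in\mathfrak b).$$
In each order of $h$, they are separately continuous for the weak topology on $\mathfrak a_0^*=\mathfrak g[[t]]$, which is the $t$-adic topology.

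Lemma 7 therefore identifies $\mathfrak L$ with the undeformed Lie algebra $\hat{\mathfrak g}[[h]]$. Under this identification, $\mathfrak a^*=\mathfrak g[[t]][[h]]$ and $d^*=-s\mathbf c$ for some $s\in1+hK$. The derivation $\operatorname{ad}d$ is continuous in each order of $h$.

Let $\mathcal O'_\ell$ be the category of $\mathfrak d$-modules whose restriction to $\mathfrak L$ lies in $\mathcal O_\ell$. Its objects are Drinfeld–Yetter modules, with $\varrho(w)=\sum b^iw\otimes b_i$. For $W\in\mathcal O_\ell$, the induced module $W[d]=K[d]\otimes W$ lies in $\mathcal O'_\ell$, by continuity of $\operatorname{ad}d$.

**Step 2: twisted dimodules from $\mathcal O'_\ell$.** Let $N$ be any Drinfeld–Yetter module on which $\mathfrak a$ and $\mathfrak b^*$ act by zero. Apply naturality in pairs to $(0,N)\to(\mathfrak b,N)\to(Kd,N)$. It shows that $\Phi(N)$ has trivial coaction, and that $\tilde H$ acts on it through $\operatorname{pr}$.

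Take $N=K$ with $d=1$. Then $\partial$ acts on $\Phi(N)$ by a scalar $s'\in1+hK$. Set $\nu=s'/s$ and $\ell=\nu c$.

Let $W\in\mathcal O'_\ell$, and let $\tilde\rho$ be the coaction on $\Phi(W)$. By coassociativity, the $K[\partial]$-coaction $(1\otimes\operatorname{pr})\tilde\rho$ has the form $e^{hC\otimes\partial}$ for an operator $C$ on $W$. The squared braiding on $\Phi(W)\otimes\Phi(N)$ is then $e^{hs'C}$. On $W\otimes N$ it is the scalar $e^{h\,d^*\otimes d}=e^{-hs\ell}$. Since $\Phi$ is braided, these are equal, so $C=-c$.

Put $\rho(w)=\tilde\rho(w)(1\otimes e^{hc\partial})$. By coassociativity, the second factor of $\rho(w)$ lies in
$$\{y\in\tilde H:(1\otimes\operatorname{pr})\Delta y=y\otimes1\}=H.$$
Since $e^{hc\partial}$ is grouplike, $\rho$ is a coaction. The dimodule identity for $\tilde\rho$ becomes (7). Thus $W$ is naturally a twisted dimodule of level $c$. Properties 1 and 2 follow from (EK2), because $x_\alpha[n]$ is dual to $a_{\alpha,n}$.

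**Step 3: removing $d$.** Let $E'$ be the algebra of natural endomorphisms of the forgetful functor on $\mathcal O'_\ell$. The proof of Lemma 4 gives $E'=\varprojlim P_n[d]$. Differentiation in the polynomial variable $d$ defines a map $\eta\colon E'\to E'$. Its kernel is $E$, and integration gives a $K$-linear right inverse $\int$.

Now take $N=K[\varepsilon]/(\varepsilon^2)$ with $d=\varepsilon$. An element $e\in E'$ acts on $W\otimes N$ as $e+\varepsilon\eta(e)$. In particular, $\eta$ is a derivation.

The tensor structure $\Phi(W)\otimes\Phi(N)\to\Phi(W\otimes N)$ is natural in $W$, commutes with $\varepsilon$, and is $1$ modulo $h$. So it equals $j_0+\varepsilon j_1$, with $j_0\in1+hE'$ and $j_1\in hE'$.

Let $X\in E'$ be one of the structure operators of Step 2. That is, $X$ is the action of an element of $H$, or $X=(1\otimes f)\rho$ with $f\in\operatorname{Hom}_K(H,K)$. On $\Phi(W)\otimes\Phi(N)$, the corresponding operator is $X\otimes1$. Therefore
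$$(X+\varepsilon\eta(X))(j_0+\varepsilon j_1)=(j_0+\varepsilon j_1)X.$$
It follows that $\eta(X)=[\zeta,X]$, where $\zeta=j_1j_0^{-1}\in hE'$ does not depend on $X$.

Solve $\gamma=1+\int(\zeta\gamma)$ by $h$-adic iteration. Then $\gamma\in1+hE'$ and $\eta(\gamma)=\zeta\gamma$, so
$$\eta(\gamma^{-1}X\gamma)=\gamma^{-1}\big(-\zeta X+[\zeta,X]+X\zeta\big)\gamma=0.$$
Thus, after conjugation by $\gamma$, all structure operators lie in $E$.

For $W\in\mathcal O_\ell$, the conjugated operators therefore preserve the $\hat{\mathfrak g}$-submodule $W\subset W[d]$. They make $W$ a twisted dimodule, naturally in $W$. Properties 1 and 2 persist because $\gamma\equiv1\pmod h$.

**Step 4: the vacuum.** Since $d$ normalizes $\mathfrak a^*$, the module $P_0$ extends to $\mathfrak d$ with $d\,1_0=0$. Naturality for the map of pairs $(Kd,K1_0)\to(\mathfrak b,P_0)$ gives $\tilde\rho(1_0)\in1_0\otimes K[\partial]$. Hence $\rho(1_0)=1_0\otimes1$ in the structure of Step 2. After conjugation, $v_0=\gamma^{-1}1_0$ has property 3.

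By $(*)$, the map
$$V\to P_0,\qquad y\mapsto yv_0,\tag{13}$$
commutes with $T^+$ and $L$. Modulo $h$ it is the PBW isomorphism $U(\mathfrak a_0)\to V^c(\mathfrak g)$. So it is bijective.

**Step 5: $\nu=1$.** As $\nu$ does not depend on $c$, we may take $c=-c^\vee$. By (11) and (6),
$$L_1(z)^{-1}\operatorname{tr}T^+(v)\mathbf 1=\operatorname{tr}_2\big(R(z-v-hc^\vee)^{-1}T_2^+(v)R(z-v)\big)\mathbf 1=\operatorname{tr}T^+(v)\mathbf 1.$$
Put $q(v)=\operatorname{tr}(T^+(v)-1)$. Its counit is zero, and
$$\Delta q-q\otimes1-1\otimes q=h^2\sum_{i,j}a_{ij}(v)\otimes a_{ji}(v)\ne0$$
by Lemma 8. So some coefficient of $q(v)\mathbf 1$ is an $L$-invariant vector outside $K\mathbf 1$.

By $(*)$ and (13), $P_0$ then has a non-scalar endomorphism commuting with $T^+$ and $L$. By (12), the $\mathfrak g$-components of $h^{-1}(T^+(u)L(u)-1)$ form a system of currents. By Lemma 5, the endomorphism commutes with $\hat{\mathfrak g}$. Hence $P_0$ has a $\mathfrak g[[t]]$-invariant vector outside $K1_0$.

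The Sugawara operator
$$\sum_\alpha\Big(x_\alpha[0]^2+2\sum_{n>0}x_\alpha[-n]x_\alpha[n]\Big)$$
kills this vector. It acts on the degree-$m$ part of $P_0$ by $2m(\ell+c^\vee)$. Therefore $\ell=-c^\vee$, that is, $\nu=1$. ∎

## 6. Proofs of the main results

**The functor in cases (B) and (C).** Proposition 10 and Lemma 9 define $\Psi$. The congruence in Theorem 1 follows from (12). The map (13) is an isomorphism $V\cong\Psi(P_0)$.

**The functor in case (A).** An object $W\in\mathcal O_c$ is a restricted $\widehat{\mathfrak{sl}}_N$-module with commuting endomorphisms $I[n]$, where $I$ is the identity matrix. Apply Proposition 10 for $\mathfrak{sl}_N$ and the rational $R$. By naturality, the resulting $T^+$ and $L$ commute with all $I[n]$. Multiply them respectively by
$$1+\frac hN\sum_{n<0}I[n]u^{-n-1}\qquad\text{and}\qquad1+\frac hN\sum_{n\ge0}I[n]u^{-n-1}.$$
The new series satisfy (1), (2) and (8), and they satisfy (12) for $\mathfrak{gl}_N$.

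Since $R$ is rational, $L(u)-1$ involves only negative powers of $u$. So $T^+(u)$ and $T(u)=L(u-hc/2)^{-1}$ make $W$ a restricted $\mathrm{DY}_c$-module.

The current $\mathcal T=T^+L$ satisfies (4). Indeed, by (1), (2), (8) and unitarity, both sides equal $T_1^+(u)T_2^+(v)L_2(v)L_1(u)$, as in [Ko1, Proposition 2.6].

The proof of Lemma 9 makes $W$ a $V$-module. Here $\lambda_z$ exists directly by (8), since (1) is the only relation of $H$. This defines $\Psi$.

The vector $v_0$ of the $\mathfrak{sl}_N$ vacuum module is still $L$-invariant in the $\mathfrak{gl}_N$ vacuum module. By (1), $H/hH$ is a quotient of $U(t^{-1}\mathfrak{gl}_N[t^{-1}])$. So (13) is again bijective modulo $h$, and $V\cong\Psi(P_0)$.

**Proof of Theorem 1.** Let $F$ be the free $K$-algebra on symbols $v_{(n)}$, for $v\in V$ and $n\in\mathbb Z$. It acts on $V$-modules by the modes of vertex operators. Put $\xi_{\alpha,n}=(J_\alpha)_{(n)}$.

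Since $\Psi$ is natural, it has the form $\varphi^*$ for a homomorphism $\varphi\colon F\to E$. By (12), the $\varphi(\xi_{\alpha,n})$ form a system of currents. Conditions 1 and 2 of Lemma 6 are clear for $\mathcal C=V\text{-mod}$.

For condition 3, recall that $V/hV$ is the affine vertex algebra $V^c(\mathfrak g)$, with $J_\alpha\mapsto x_\alpha[-1]\mathbf 1$; compare [EK5, §2.1.2]. Indeed, by (12) and (13) it is the vacuum module, generated by the mutually local currents $Y(J_\alpha,z)$.

Let $M=Fw\subset W/h^jW$. Then $M/hM$ carries a weakly associative action of $V/hV$. It is therefore a $V^c(\mathfrak g)$-module [LL, Theorem 4.4.5], generated by $w$. Equivalently, it is a smooth level-$c$ $\hat{\mathfrak g}$-module generated by $w$ [LL, §6.2]. Lemma 6 now shows that $\Psi$ is an isomorphism. ∎

**Proof of Theorem 2.** We constructed functors from $\mathcal O_c$ to categories 2, 3 and 4. The last is an isomorphism by Theorem 1.

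For category 2, let $F$ be free on the coefficients of $h^{-1}(T^+-1)$ and $h^{-1}(1-T)$. For category 3, let $F$ be free on those of $h^{-1}(\mathcal T-1)$. In both cases, let $\xi_{\alpha,n}$ be the coefficient of $x_\alpha u^{-n-1}$. By (12), these map to a system of currents.

After division by $h^2$, the defining relations reduce modulo $h$ to the level-$c$ relations of $\widehat{\mathfrak{gl}}_N$; see [JKMY, §2] and [Ko1, Remark 2.10]. The conventions there differ from ours by the automorphism $x\mapsto-x^t$. On any vector of $W/h^jW$, the remaining terms are $h$ times a finite sum of products of generators. So condition 3 of Lemma 6 holds, and both functors are isomorphisms.

By construction, the three functors are compatible with
$$\mathcal T(u)=T^+(u)T(u+hc/2)^{-1}=Y_W(T^+(0)\mathbf 1,u).$$
This proves the factorization statement and recovers Kožić's theorem.

For the last assertion, consider the homomorphism $\varphi\colon\mathrm{DY}_c\to E=\widetilde U_c[[h]]$. Its image is dense by Lemma 5. Given $q$ and $j$, it maps $I_p+h^j\mathrm{DY}_c$ into $E_{q,j}$ for large $p$.

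Conversely, given $p$ and $j$, choose $q$ with $\operatorname{ev}_X^{-1}(E_{q,j})\subset\mathcal P_{p,j}$. Since $\mathrm{DY}_c/h\mathrm{DY}_c$ satisfies the affine relations, any $y\in\mathrm{DY}_c$ is congruent modulo $h^j$ to a finite combination $m$ of ordered monomials. If $\varphi(y)\in E_{q,j}$, then $m\in\mathcal P_{p,j}$, so $y\in I_p+h^j\mathrm{DY}_c$.

Thus the topology defined by the left ideals $I_p+h^j\mathrm{DY}_c$ is the one induced by $\varphi$. Since $E$ is complete and the image is dense, the completion of $\mathrm{DY}_c$ is $E$. ∎

**Proof of Corollary 3.** Parts 1 and 2 are immediate from Theorem 1.

For part 3, Theorem 1 lets us replace $V$ by the $\hat{\mathfrak g}$-module $V^c(\mathfrak g)[[h]]$. A submodule $S$ with topologically free quotient gives a submodule $S/hS\subset V^c(\mathfrak g)$. This is zero only if $S=0$, and is everything only if $S$ is everything. Conversely, a nonzero proper submodule $S_0\subset V^c(\mathfrak g)$ gives the submodule $S_0[[h]]$. ∎
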